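\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\PG{\mathrm{PG}} \def\AG{\mathrm{AG}} \def\PGL{\mathrm{PGL}}
\def\TQ{\mathrm{TQ}} \def\spg{\mathrm{spg}}
\def\B{\mathcal{B}} \def\K{\mathcal{K}} \def\U{\mathcal{U}}
\def\F{\mathbb{F}}
\def\a{\alpha}

\title{The classification of semipartial geometries\\ with $\alpha>1$ in affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1978, Debroey and Thas began to classify the semipartial geometries that are fully embedded in a finite affine space. For $\a>1$, this problem has since been reduced to linear representations $T_n^*(\K)$, and it has been solved in affine spaces of dimension at most four. In this paper we solve it in every dimension.

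We prove that if $n\geq 3$ and $T_n^*(\K)$ is a semipartial geometry with $\a>1$, then $\K$ is a Baer subgeometry, the complement of a hyperplane, or the whole of $\PG(n,q)$. It follows that the only proper semipartial geometries with $\a>1$ in affine spaces are the linear representations of unitals, the linear representations of Baer subgeometries, and the geometries $\TQ(4,q)$ with $q$ even.

As an application, we determine which of these linear representations have automorphisms that do not come from collineations.
\end{abstract}
{\bf Keywords:} Linear representation, semipartial geometry, Baer subgeometry, two-weight set, affine embedding

\noindent
{\bf MSC:} 51E14, 51E20, 05E30

\section{Introduction}\label{introduction}
For each class of finite point-line geometries, one would like to know which members can be built from the points and lines of a projective or affine space. For semipartial geometries, which were introduced by Debroey and Thas \cite{DT1}, the affine version of this problem reads as follows.

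\begin{itemize}\item[(C)]
Which semipartial geometries are fully embedded in an affine space $\AG(m,q)$?
\end{itemize}

\begin{definition}
A {\em semipartial geometry} $\spg(s,t,\a,\mu)$, with $s,t,\a,\mu\geq1$, is a partial linear space with $s+1$ points on each line and $t+1$ lines on each point, such that
\begin{itemize}
\item[(i)] a point not on a line $L$ is collinear with $0$ or $\a$ points of $L$;
\item[(ii)] two non-collinear points have exactly $\mu$ common neighbours.
\end{itemize}
It is a {\em partial geometry} if the value $0$ does not occur in (i), and it is {\em proper} otherwise. It is {\em fully embedded} in $\AG(m,q)$ if its points are points of $\AG(m,q)$ that span this space, and its lines are complete lines of $\AG(m,q)$.
\end{definition}

Most of the known answers to (C) come from the following construction.

\begin{definition}
Fix a hyperplane $H_\infty\cong\PG(n,q)$ of $\PG(n+1,q)$ and a set $\K$ of points of $H_\infty$. The points of the {\em linear representation} $T_n^*(\K)$ are those of the affine space $\AG(n+1,q)=\PG(n+1,q)\setminus H_\infty$. Its lines are the affine lines whose point at infinity belongs to $\K$.
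\end{definition}

Let $q$ be a square. A unital $\U$ of $\PG(2,q)$ gives a proper semipartial geometry $T_2^*(\U)$, and a Baer subgeometry $\B\cong\PG(n,\sqrt q)$ of $\PG(n,q)$, $n\geq 2$, gives a proper semipartial geometry $T_n^*(\B)$. Both have $\a=\sqrt q$. The structure and the automorphism group of $T_n^*(\B)$ were described by De Winter, Rottey and Van de Voorde \cite{DRV}. A third family is not linear. For even $q>2$, Hirschfeld and Thas \cite{HT} projected the elliptic quadric of $\PG(5,q)$ from a point off the quadric and obtained an $\spg(q-1,q^2,2,2q(q-1))$ in $\AG(4,q)$, denoted by $\TQ(4,q)$.

Thas \cite{Thas} answered (C) for partial geometries, and Debroey and Thas \cite{DT2} answered it for $m\leq 3$. By the work of De Clerck and Delanote \cite{DD} and of De Feyter \cite{DF}, a proper semipartial geometry with $\a>1$ in an affine space is a linear representation or $\TQ(4,q)$. This leaves the question of which point sets $\K$ can occur. A theorem of Ueberberg \cite{Ueb} settles the case $\a\geq\sqrt q$. De Winter \cite{DW} found general restrictions on the parameters and settled the case $n=3$, which completed the classification in $\AG(4,q)$. To our knowledge, the case $n\geq 4$, $1<\a<\sqrt q$ has remained open.

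We show that no further examples exist: {\em if $n\geq 3$, then $T_n^*(\B)$ is the only linear representation that is a proper semipartial geometry with $\a>1$}. This gives the complete answer to (C) for $\a>1$.

We do not treat $\a=1$. In that case a linear representation comes from a cap, and such caps were studied by Calderbank \cite{Cald} and by Tzanakis and Wolfskill \cite{TW}. We borrow from \cite{Cald} the strategy of turning the divisibility properties of a two-weight code into a Diophantine problem. Our proof needs no deep results on Diophantine equations and no computer calculations.

In Section \ref{sectionparameters} we express the parameters in terms of the two intersection numbers of $\K$ with hyperplanes. We show that the eigenvalues of the point graph give rise to approximate $p$-adic roots of a quadratic polynomial that depends only on $q$ and $\a$.

In Section \ref{sectionlarge} we combine this with a count of the lines through a point off $\K$. This excludes $\a\geq3$.

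The case $\a=2$, in which $\K$ is a Steiner triple system, is harder. In Section \ref{sectionsmall} we treat $n\leq 4$ and $q=8$. For $q=8$ the arithmetic conditions do have solutions, and a geometric argument is needed. In Section \ref{sectionhigh} we treat $n\geq5$, by constructing an integer whose size is incompatible with its residue modulo $16q^2$.

Section \ref{sectionfinal} contains the classification and its consequence for automorphism groups.

\section{Linear representations of semipartial geometries}\label{sectionparameters}

Throughout, $q$ is a power of the prime $p$, and we write
\[k=|\K|,\qquad r=q-1,\qquad v=q^{n+1},\qquad \theta_i=\frac{q^{i+1}-1}{q-1}.\]
A line of $H_\infty$ is {\em external}, {\em tangent} or {\em secant} if it contains no point, one point or more than one point of $\K$, respectively. The first lemma is well known.

\begin{lemma}\label{translate}
Let $k\geq 2$. Then $T_n^*(\K)$ is an $\spg(q-1,k-1,\a,\mu)$ if and only if every secant contains exactly $\a+1$ points of $\K$ and every point of $H_\infty\setminus\K$ lies on exactly $\mu/(\a(\a+1))$ secants. In this case $\K$ spans $H_\infty$.
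\end{lemma}
\begin{proof}
Let $A$ be an affine point not on a line $L$ of $T_n^*(\K)$, and let $\ell$ be the line at infinity of $\langle A,L\rangle$. Then $A$ is collinear with $|\ell\cap\K|-1$ points of $L$. Next, let $A$ and $B$ be affine points such that $Z=AB\cap H_\infty$ is not in $\K$. Their common neighbours are the points $AP\cap BP'$, where $(P,P')$ is an ordered pair of distinct points of $\K$ with $Z\in PP'$. This proves the equivalence. The last statement follows from $\mu>0$.
\end{proof}

We will use two known results.

\begin{result}{\rm\cite{Ueb}}\label{ueberberg}
Let $n\geq3$ and $\a\geq\sqrt q$. A set that spans $\PG(n,q)$ and meets every line in $0$, $1$ or $\a+1$ points is a Baer subgeometry, the complement of a hyperplane, or the whole space.
\end{result}

\begin{result}{\rm\cite{Delsarte}}\label{delsarte}
Suppose that a set of $k$ points spans $\PG(m,q)$, $m\geq 2$, and has exactly two intersection numbers $h_1>h_2$ with hyperplanes. Then $h_1-h_2$ is a power of $p$ (possibly $1$) that divides $k-h_1$.
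\end{result}

In view of Result \ref{ueberberg}, {\bf we assume until the end of Section \ref{sectionhigh} that $T_n^*(\K)$ is an $\spg(q-1,k-1,\a,\mu)$ with $n\geq3$ and $2\leq\a<\sqrt q$}. Our aim is a contradiction. Restrictions on the parameters in this situation were first obtained in \cite{DW}, and the first lemmas below may overlap with them. We include all proofs.

The point graph of $T_n^*(\K)$ is connected, not complete, and strongly regular. It has $v$ vertices and valency $rk$, and two adjacent vertices have
\[\lambda=q-2+(\a-1)(k-1)\]
common neighbours. It is a Cayley graph on $\F_q^{n+1}$. Each hyperplane $H$ of $H_\infty$ corresponds to $r$ non-trivial characters of this group, all with eigenvalue $q|H\cap\K|-k$ (see \cite{CK}). Hence $\K$ has exactly two intersection numbers $h_1>h_2$ with hyperplanes.

\begin{definition}
We put $d=h_1-h_2$ and
\[D=qd,\qquad V=\frac{v}{D^2},\qquad u=\frac{k-h_1}{d},\qquad x=k-1-qh_2,\qquad y=qh_1-k+1,\]
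and we define the polynomial
\[F(X)=rX^2-(q-\a)(X+q).\]
\end{definition}

By Result \ref{delsarte}, $d$ and $D$ are powers of $p$ and $u$ is an integer. The eigenvalues of the point graph other than $rk$ are $y-1$ and $-x-1$. Directly from the definition,
\begin{equation}\label{weights}
x+y=D,\qquad D(u+1)=rk+1+x,\qquad Du=rk+1-y.
\end{equation}

\begin{lemma}
The integers $x$ and $y$ are positive, and
\begin{align}
xy&=(q-\a)(k-1),\label{product}\\
\mu&=(\a-1)(k-1)+q+x-y,\label{mu}\\
\mu(\theta_n-k)&=(q-\a)k(k-1),\label{count}\\
V\mu&=u(u+1),\label{vmu}\\
F(x)&=D\big(rx-(q-\a)(u+1)\big),\qquad F(-y)=D\big(ry-(q-\a)u\big).\label{roots}
\end{align}
\end{lemma}
\begin{proof}
The two eigenvalues have sum $\lambda-\mu$ and product $\mu-rk$. The sum gives \eqref{mu}, and then the product gives $xy=rk-\lambda-1=(q-\a)(k-1)$. As $x+y>0$, both $x$ and $y$ are positive. Equation \eqref{count} is the standard relation $\mu(v-1-rk)=rk(rk-\lambda-1)$. Equation \eqref{vmu} is the standard relation $\mu v=(rk-y+1)(rk+x+1)$, combined with \eqref{weights}.

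By \eqref{weights} and \eqref{product},
\[(q-\a)D(u+1)=rx(D-x)+(q-\a)(q+x)=rxD-F(x).\]
In the same way, $(q-\a)Du=ryD-F(-y)$.
\end{proof}

\begin{lemma}\label{project}
Every point of $\K$ lies on a tangent, on a hyperplane with $h_1$ points of $\K$, and on a hyperplane with $h_2$ points of $\K$. Moreover, $\a$ is a power of $p$.
\end{lemma}
\begin{proof}
Each point of $\K$ lies on $\theta_{n-1}-(k-1)/\a$ tangents. Suppose that this number is $0$, and take a solid $\Sigma$ that meets $\K$. It contains $1+\a\theta_2$ points of $\K$, and every plane contains either $0$ or $w=1+\a(q+1)$ points of $\K$. A point of $\Sigma\setminus\K$ lies on $(1+\a\theta_2)/(\a+1)<\theta_2$ secants in $\Sigma$, so $\Sigma$ contains an external line. The planes through this line show that $w$ divides $1+\a\theta_2=qw-(q-1-\a)$. This is impossible, since $0<q-1-\a<w$.

Now let $P\in\K$. The secants through $P$ form a point set $\K_P$ in the quotient space $H_\infty/P\cong\PG(n-1,q)$. This set spans the quotient space, and we have just seen that it is not the whole space. Since the incidence matrix of points and hyperplanes is non-singular, $\K_P$ has at least two intersection numbers with hyperplanes. The only candidates are $(h_1-1)/\a$ and $(h_2-1)/\a$, so both occur. By Result \ref{delsarte}, $d/\a$ is a power of $p$. Hence so is $\a$.
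\end{proof}

\begin{lemma}\label{fisher}
We have $V\geq1$. Thus $V$ is an integer and a power of $p$.
\end{lemma}
\begin{proof}
Let $b_i$ be the number of hyperplanes with $h_i$ points of $\K$. For a subspace $S$, the sum $\sum_{H\supseteq S}|H\cap\K|$ depends only on $\dim S$ and $|S\cap\K|$. Hence the same holds for the number of hyperplanes of each kind through $S$. So every point of $\K$ lies on a constant number $\rho_i$ of the $b_i$ hyperplanes, and every pair of points of $\K$ lies on a constant number $\lambda_i$ of them.

We have $\rho_i\geq1$ by Lemma \ref{project}, and $\rho_i(h_i-1)=\lambda_i(k-1)$ with $h_i<k$. Therefore $\rho_i>\lambda_i$, and Fisher's inequality gives $b_i\geq k$. Since $b_1+b_2=\theta_n$, it follows that $b_1b_2\geq k(\theta_n-k)$.

The eigenvalues $y-1$ and $-x-1$ have multiplicities $rb_1$ and $rb_2$. The traces of the adjacency matrix and of its square give $r^2b_1b_2D^2=v\cdot rk\,(v-1-rk)$. This means that $b_1b_2=Vk(\theta_n-k)$.
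\end{proof}

\begin{lemma}\label{types}
Both $F(x)$ and $F(-y)$ are divisible by $\a D$, and $x\equiv-y\equiv\a$ or $0\pmod q$. Moreover, $x\geq q$ and $y\geq 2q-\a$.
\end{lemma}
\begin{proof}
Put $Q=q/\a$. This is a power of $p$ with $Q>\a$. As $\a$ divides $q$ and $k-1$, it divides $x$ and $y$, and the first claim follows from \eqref{roots}. Modulo $\a q$ we have $0\equiv F(x)\equiv x(\a-x)$. So $Q$ divides $(x/\a)(1-x/\a)$, which gives the congruence. It remains to exclude $x=\a$, $y=q-\a$ and $y=q$.

If $x=\a$, then $y=(Q-1)(k-1)$ by \eqref{product}, and \eqref{mu} becomes
\[\mu-\a(\a+1)=(Q-\a)(\a+1-k)<0.\]
This contradicts Lemma \ref{translate}.

If $y=q-\a$, then $x=k-1$ and $h_2=0$. This contradicts Lemma \ref{project}.

If $y=q$, then $x=(k-1)(1-1/Q)$ and $qh_2=(k-1)/Q$. Hence $x=q(Q-1)h_2$ and $d=1+(Q-1)h_2\geq Q$. Since $\a D$ divides $F(-q)=rq^2$, we also have $d\leq Q$. So $h_2=1$ and $k=qQ+1$. Now \eqref{mu} gives $\mu=qr$, and \eqref{count} gives $v=q^2Q^2<q^4$. This contradicts $n\geq3$.
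\end{proof}

\begin{definition}
The set $\K$ has {\em type I} if $x\equiv\a\pmod q$, and {\em type II} if $x\equiv0\pmod q$.
\end{definition}

\section{The case $\a\geq3$}\label{sectionlarge}

Define $\delta=\a-\mu/k$. By \eqref{count},
\begin{equation}\label{theta}
\theta_n<k+\frac{(q-\a)k^2}{\mu}=k\,\frac{q-\delta}{\a-\delta}.
\end{equation}
The next lemma shows that $\delta$ is close to $1$ when $x$ and $y$ are large, whereas the geometry keeps $\delta$ away from $1$.

\begin{lemma}\label{delta}
We have
\[-\frac{q-\a}{y}<\delta-1<\frac{q-\a}{x}\qquad\text{and}\qquad\frac{(\delta-1)^2}{\delta}>\a-3+\frac{\a+1}{q}.\]
In particular, $1/2<\delta<2$.
\end{lemma}
\begin{proof}
By \eqref{mu}, $k(\delta-1)=y-x-(q-\a+1)$, and this number lies between $-x$ and $y$ by Lemma \ref{types}. Since $k>xy/(q-\a)$, the first pair of inequalities follows. Together with Lemma \ref{types}, they give $1/2<\delta<2$.

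A point of $H_\infty\setminus\K$ lies on $\mu/(\a(\a+1))$ secants. So the number of lines through it that meet $\K$ is
\[k-\frac{\mu}{\a+1}=k\,\frac{1+\delta}{\a+1}.\]
This is at most $\theta_{n-1}<\theta_n/q$. By \eqref{theta}, we obtain $q(1+\delta)(\a-\delta)<(\a+1)(q-\delta)$, which rearranges to the second inequality.
\end{proof}

\begin{theorem}\label{alphatwo}
We have $\a=2$.
\end{theorem}
\begin{proof}
For $1/2<\delta<2$ we have $(\delta-1)^2/\delta<1/2$. So $\a\leq3$ by Lemma \ref{delta}. Suppose that $\a=3$. Then $q$ is a power of $3$ and $q\geq27$. Lemma \ref{delta} gives $(\delta-1)^2>2/q$, and hence some $X\in\{x,-y\}$ satisfies $|X|<q\sqrt{q/2}$.

From \eqref{theta} and $\delta<2$ we get $\theta_3\leq\theta_n<k(q-2)$, so that
\begin{equation}\label{kbig}
k-1>q^2.
\end{equation}
Therefore $D^2\geq4xy>4(q-3)q^2\geq3q^3$. Thus $M=\min(D,q^2/3)$ is a power of $3$ with $M\geq q\sqrt{3q}$.

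Put $c=3q+3$ for type I and $c=-q$ for type II. Then $F(c)=q^2(9q+5)$ and $F(c)=rq^2$, respectively. So $3M$ divides both $F(c)$ and $F(X)$. Now
\[F(X)-F(c)=(X-c)\big(r(X+c)-q+3\big).\]
Since $X\equiv c\pmod q$, the last factor is congruent to $\pm3$ modulo $9$. Hence $M$ divides $X-c$. But $|X-c|<q\sqrt{q/2}+3q+3<q\sqrt{3q}$, so $X=c$.

For type II this says that $y=q$, contrary to Lemma \ref{types}. For type I it says that $x=3q+3$. Then $3D$ divides $q^2(9q+5)$, so $D\leq q^2/3$ and
\[k-1=\frac{x(D-x)}{q-3}\leq\frac{(q+1)(q^2-9q-9)}{q-3}<q^2.\]
This contradicts \eqref{kbig}.
\end{proof}

\section{The case $\a=2$: small dimensions and small fields}\label{sectionsmall}

From now on $\a=2$, so $q\geq8$ is a power of $2$. The secants turn $\K$, and its intersection with any subspace, into a Steiner triple system. We put
\[c=\frac{q^2}{2}+2q+2\quad\text{for type I},\qquad c=\frac{q^2}{2}-q\quad\text{for type II}.\]
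The integer $c$ approximates a $2$-adic root of $F$, and this determines the last binary digits of $x$.

\begin{lemma}\label{digits}
\begin{itemize}
\item[(i)] We have $x\equiv c$ modulo $\min(D,q^3/4)$.
\item[(ii)] One of $x$ and $x-D$ is congruent to $c+q^3/4$ modulo $\min(qD/2,\,2VD,\,q^3/2)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $F(c)=q^3(q^2+7q+14)/4$ for type I and $F(c)=q^3(q-2)(q-3)/4$ for type II. In both cases $F(c)$ is an odd multiple of $q^3/2$.

Let $X\in\{x,-y\}=\{x,x-D\}$. Since $X\equiv c\pmod q$ and $c$ is even, $4$ divides $X+c$. Therefore
\[F(X)-F(c)=(X-c)\big(r(X+c)-q+2\big)=2\omega(X-c),\]
with $\omega$ odd. So, if $M\leq q^3/2$ is a power of $2$ such that $2M$ divides $F(X)$, then
\[X\equiv c+q^3/4\pmod M.\]
Part (i) now follows from Lemma \ref{types}.

For (ii), consider the factors $rx-(q-2)(u+1)$ and $ry-(q-2)u$ in \eqref{roots}. For either type, they are congruent modulo $q$ to $2u$ and $2(u+1)$, in some order. As $\mu$ is even, \eqref{vmu} shows that $2V$ divides $u$ or $u+1$. Hence one of $F(x)$ and $F(-y)$ is divisible by $D\min(q,4V)$, and (ii) follows.
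\end{proof}

\begin{lemma}\label{Dlarge}
We have $D\geq q^2$. Consequently, $x\equiv-y\equiv c\pmod{q^2}$ and $\min(x,y)\geq q^2/2-2q-2$.
\end{lemma}
\begin{proof}
Suppose that $D\leq q^2/2$. By Lemma \ref{types}, $D=x+y>2q$, so $D\geq4q$. For type II, Lemma \ref{digits}(i) gives $y\equiv q\pmod D$. Then $y=q$, contrary to Lemma \ref{types}.

For type I it gives $x=2q+2$. Each of $qD/2$, $2VD=2v/D$ and $q^3/2$ is at least $2q^2$, and $c+q^3/4\equiv x+q^2/2\pmod{2q^2}$. By Lemma \ref{digits}(ii), one of $q^2/2$ and $q^2/2+D$ is divisible by $2q^2$. This is absurd.

The remaining claims follow from Lemma \ref{digits}(i).
\end{proof}

For $q=8$, the triples $(n,k,\mu)=(4,651,630)$ and $(5,5643,6006)$ satisfy all the conditions obtained so far. To exclude this field, we look at the planes through a tangent.

\begin{lemma}\label{eight}
We have $q\geq16$.
\end{lemma}
\begin{proof}
Suppose that $q=8$. No plane contains exactly $11$ points of $\K$, as there is no Steiner triple system of that order.

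We also recall why no plane contains exactly $9$ points of $\K$. These points would form an affine plane of order $3$. Take three secants $L_1,L_2,L_3$ that are parallel in this affine plane, and two points $A,B\in L_3\cap\K$. Project $L_1$ onto $L_2$ from $A$, and back from $B$. The resulting projectivity of $L_1$ fixes $L_1\cap L_2$ and permutes the three points of $L_1\cap\K$ cyclically. So it has order $3$, whereas a point stabiliser in $\PGL(2,8)$ has order $56$.

Let $L$ be a tangent at $P\in\K$. For each of the $\theta_{n-2}$ planes $\pi$ through $L$, let $N_\pi$ be the number of secants through $P$ in $\pi$. Then $|\pi\cap\K|=2N_\pi+1$, so $N_\pi\notin\{4,5\}$. Clearly $\sum N_\pi=(k-1)/2$. The plane $\pi$ contains $2N_\pi(N_\pi-1)/3$ secants that miss $P$, and each of them meets $L$. As each of the $8$ points of $L\setminus\{P\}$ lies on $\mu/6$ secants, we find $\sum N_\pi(N_\pi-1)=2\mu$. Hence
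\begin{equation}\label{planes}
0\leq\sum_\pi(N_\pi-3)(N_\pi-6)=2\mu-4(k-1)+18\theta_{n-2}.
\end{equation}

Put $g=\mu/(k-1)$, and suppose first that $4/5\leq g\leq15/14$. By \eqref{count},
\[64\theta_{n-2}=\theta_n-9=k(1+6/g)-9\leq(k-1)(1+6/g).\]
So \eqref{planes} implies $64g^2-119g+54\geq0$. But this quadratic is negative at $4/5$ and at $15/14$, and hence on the whole interval.

To treat the other values of $g$, note that \eqref{product} and \eqref{mu} give
\[g-1=\frac{6(x-y+8)}{xy}.\]
By Lemma \ref{Dlarge}, $(x,y)\equiv(50,14)$ or $(24,40)$ modulo $64$. Recall also that $2D$ divides the values of $F(X)=7X^2-6X-48$ at $x$ and $-y$.

If $g<4/5$, then $x<30$, so $x=24$. As $F(24)=2^8\cdot15$, we have $y\leq104$. But then $1-g=(y-32)/(4y)<1/5$, a contradiction.

If $g>15/14$, then $y<84$, so $y\in\{14,40,78\}$. We have
\[F(-14)=2^7\cdot11,\qquad F(-40)=2^7\cdot89,\qquad F(-78)=2^{11}\cdot21.\]
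If $y=14$, then $D=64$ and $x=50$, and $k-1=xy/6$ is not an integer. If $y=40$, then $D=64$ and $x=24$, so $g<1$. If $y=78$, then $x\leq946$, so $g-1=(x-70)/(13x)<1/14$. Each case is contradictory.
\end{proof}

\begin{lemma}\label{Vtwo}
We have $V\geq2$.
\end{lemma}
\begin{proof}
Suppose that $V=1$. By \eqref{vmu} and \eqref{weights},
\[u(u+1)=\mu=rk-(x+1)(y-1)=D(u+1)-(x+1)y.\]
This factorises as $(u-x)(u+1-y)=0$. By \eqref{roots}, it follows that $F(X)=\pm D(X-q+2)$ for some $X\in\{x,-y\}$. Put $\xi=X-q+2$. Then
\[F(X)=r\xi^2+(q-2)(2q-3)\xi+r(q-2)(q-4).\]
So the integer $\eta=\pm D-r\xi-(q-2)(2q-3)$ satisfies $\xi\eta=r(q-2)(q-4)$.

By Lemma \ref{Dlarge}, we have modulo $q^2$ that
\begin{align*}
\xi&\equiv q^2/2+q+4,&\eta&\equiv q^2/2+4q-2&&\text{for type I},\\
\xi&\equiv q^2/2-2q+2,&\eta&\equiv q^2/2+3q-4&&\text{for type II}.
\end{align*}
Since $q\geq16$, both $|\xi|$ and $|\eta|$ exceed $q^2/2-4q\geq q^2/4$. Hence $|\xi\eta|>q^3$, a contradiction.
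\end{proof}

\begin{theorem}\label{nfive}
We have $n\geq5$.
\end{theorem}
\begin{proof}
By Lemmas \ref{Dlarge} and \ref{Vtwo}, $v=VD^2\geq2q^4$, so $n\geq4$. Suppose that $n=4$. Then $D^2\leq q^5/2$, so $q^2\leq D<q^3/4$. Lemma \ref{digits}(i) gives $x=c\geq q(q-2)/2$, and therefore $k-1\geq qy/2$ by \eqref{product}.

Counting on the lines through a point of $\K$, we have $k-1\leq2\theta_3$. Thus $y<5q^2$ and $D<6q^2$, which forces $D\leq4q^2$. Now both $qD/2$ and $2VD=2q^5/D$ are at least $q^3/2$. By Lemma \ref{digits}(ii), one of $0$ and $-D$ is congruent to $q^3/4$ modulo $q^3/2$. This is impossible, because $0<D<q^3/4$.
\end{proof}

\section{The case $\a=2$: large dimensions}\label{sectionhigh}

We are left with $\a=2$, $q\geq16$, $V\geq2$ and $n\geq5$. In particular,
\begin{equation}\label{VD}
VD=\sqrt{Vv}\geq\sqrt V\,q^3.
\end{equation}
Since $n$ is unbounded, a fixed number of digits of $x$ no longer determines $x$. We therefore pass to an integer $E$ whose size is bounded independently of $n$.

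\begin{definition}
We define the integers
\begin{align*}
\tau&=k-1-\mu=y-x-q,\\
J&=\theta_n-rk-(q-2)\tau,\\
E&=VJ+4V(q-2)^2-(q-2)r^2.
\end{align*}
\end{definition}

\begin{lemma}
We have
\begin{align}
J\mu&=(q-2)\tau(\tau+1),\label{Jmu}\\
v&=r^2\mu+r(2q-3)\tau+rJ+r^2+1,\label{vexp}\\
E\mu&=(q-2)\big((r-3V)(2q-3)\tau+rJ+r^2+1-Vq^2\big).\label{Emu}
\end{align}
\end{lemma}
\begin{proof}
Write $J=(\theta_n-k)-(q-2)(k+\tau)$. By \eqref{count},
\[J\mu=(q-2)\big(k(k-1)-(k-1-\tau)(k+\tau)\big),\]
which is \eqref{Jmu}. Substituting $\theta_n=J+rk+(q-2)\tau$ and $k=\mu+\tau+1$ in $v=r\theta_n+1$ gives \eqref{vexp}.

By \eqref{product} and \eqref{Jmu},
\begin{align*}
D^2=(y-x)^2+4xy&=(\tau+q)^2+4(q-2)(\mu+\tau)\\
&=\frac{J\mu}{q-2}+4(q-2)\mu+3(2q-3)\tau+q^2.
\end{align*}
Comparing $VD^2=v$ with \eqref{vexp} gives \eqref{Emu}.
\end{proof}

We first bound the size of $E$.

\begin{lemma}\label{size}
We have $V\leq q/4$ and $|E|<2q^2/\sqrt V$.
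\end{lemma}
\begin{proof}
Let $m=\max(x,y)$. Since $-x<\tau<y$, both $|\tau|$ and $|\tau+1|$ are at most $m$, and $m<D$. By Lemma \ref{Dlarge}, $\min(x,y)\geq6(q-2)$. So $k-1\geq6m$ by \eqref{product}, and therefore
\[5m\leq\mu\leq\tfrac76(k-1).\]
From \eqref{Jmu} we get $0\leq J\leq(q-2)D/5$. By \eqref{VD}, $D=v/(VD)\leq v/(\sqrt2\,q^3)$. Now \eqref{vexp} gives
\[v-r^2\mu<\tfrac{11}{5}q^2D<\frac{8v}{5q}.\]
As $1-8/(5q)>r^2/q^2$, we conclude that
\begin{equation}\label{mularge}
\mu>v/q^2.
\end{equation}
It follows that
\[v=VD^2\geq4V(q-2)(k-1)\geq\tfrac{24}{7}V(q-2)\mu>3Vv/q.\]
Since $V$ and $q$ are powers of $2$, this gives $V\leq q/4$.

By \eqref{Jmu} and \eqref{mularge}, $J<(q-2)D^2q^2/v=(q-2)q^2/V$. So both $rJ+r^2+1$ and $Vq^2$ lie between $0$ and $q^4/V$, and $q^4/V\leq qD$ by \eqref{VD}. Moreover, $0<r-3V\leq q-7$. Hence \eqref{Emu} yields
\[|E|\mu\leq(q-2)\big((q-7)(2q-3)+q\big)D<2q^3D.\]
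By \eqref{mularge} and \eqref{VD}, $|E|<2q^5/(VD)\leq2q^2/\sqrt V$.
\end{proof}

Next we find the residue of $E$. Note that if $V=2$, then $v=2D^2$ is not a square, so $q$ is not a square and $q\geq32$. Hence $Vq\geq64$ in all cases.

\begin{lemma}\label{residue}
There is an integer $I$ with $E=q^2(I-\varepsilon)$, where
\begin{align*}
I&\equiv4+\frac{17V}{2}\pmod{16},&\varepsilon&=\frac{19V+5}{q}-\frac{12V+2}{q^2}&&\text{for type I},\\
I&\equiv4+\frac{5V}{2}\pmod{16},&\varepsilon&=\frac{14V+5}{q}-\frac{18V+2}{q^2}&&\text{for type II}.
\end{align*}
\end{lemma}
\begin{proof}
Let $M=\min(D,q^3/4)$. By \eqref{weights} and Lemma \ref{digits}(i), we have modulo $M$ that
\[\theta_n\equiv q^2+q+1,\qquad rk\equiv-c-1,\qquad\tau\equiv-2c-q.\]
Thus $J\equiv(2q-3)c+2q^2-q+2\pmod M$. Inserting the value of $c$, we find
\[J+4(q-2)^2\equiv\begin{cases}\frac{17}{2}q^2-19q+12&\text{for type I},\\[2pt] \frac52q^2-14q+18&\text{for type II},\end{cases}\pmod M.\]
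By \eqref{VD} and $Vq\geq64$, the number $VM$ is divisible by $16q^2$, and so is $q^3$. Multiplying the last congruence by $V$ and subtracting $(q-2)r^2=q^3-4q^2+5q-2$ gives the stated value of $E$ modulo $16q^2$.
\end{proof}

\begin{theorem}\label{none}
For $n\geq3$, no linear representation $T_n^*(\K)$ is a semipartial geometry with $2\leq\a<\sqrt q$.
\end{theorem}
\begin{proof}
By Theorems \ref{alphatwo} and \ref{nfive} and Lemmas \ref{eight} and \ref{Vtwo}, a counterexample satisfies the hypotheses of this section. By Lemma \ref{residue}, the residue of $I$ modulo $16$ is as follows.
\[\begin{array}{c|ccccc}
V&2&4&8&16&\geq32\\ \hline
\text{type I}&5&6&8&12&4\\
\text{type II}&9&14&8&12&4
\end{array}\]
For both types, $\varepsilon$ increases with $V$ and $0<\varepsilon<(19V+5)/q$. At the largest possible value $V=q/4$ we have
\[\varepsilon=\frac{19}{4}+\frac2q-\frac{2}{q^2}\quad\text{for type I},\qquad\varepsilon=\frac72+\frac1{2q}-\frac{2}{q^2}\quad\text{for type II}.\]
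In particular, $\varepsilon<5$ in all cases. By Lemma \ref{size}, $|I-\varepsilon|<2/\sqrt V$.

If $V=2$, then $q\geq32$ and $\varepsilon<3/2$. So $-2<I<3$, which contradicts the table.

If $V\geq4$, then $-1<I<6$. The table forces $V\geq32$ and $I=4$, and hence $3.64<\varepsilon<4.36$. But $\varepsilon<3$ if $V\leq q/8$, while for $V=q/4$ we have $\varepsilon>4.75$ for type I and $\varepsilon<3.54$ for type II. This is the final contradiction.
\end{proof}

\section{The classification and the automorphism groups}\label{sectionfinal}

We now drop the assumptions made in Section \ref{sectionparameters}.

\begin{theorem}\label{main}
Let $n\geq3$. If $T_n^*(\K)$ is a semipartial geometry with $\a>1$, then $\K$ is a Baer subgeometry of $H_\infty$, the complement of a hyperplane of $H_\infty$, or $H_\infty$ itself. The geometry is proper only in the first case.
\end{theorem}
\begin{proof}
By Theorem \ref{none}, $\a\geq\sqrt q$. So Lemma \ref{translate} and Result \ref{ueberberg} give the three possibilities. In the last two cases $\K$ has no tangents, so $T_n^*(\K)$ is a partial geometry.
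\end{proof}

\begin{remark}
A connected regular graph with at most three eigenvalues is complete or strongly regular. So Theorem \ref{main} can be stated purely in terms of point sets. Suppose that $\K$ spans $\PG(n,q)$, $n\geq3$, that all its secants contain the same number of points of $\K$, and that $\K$ has at most two intersection numbers with hyperplanes. Then $\K$ is a cap or one of the three sets in the theorem.
\end{remark}

To pass from linear representations to arbitrary embeddings, we use the following results.

\begin{result}{\rm\cite{DT2}}\label{lowdim}
A proper semipartial geometry with $\a>1$ that is fully embedded in $\AG(m,q)$, $m\leq3$, is $T_2^*(\U)$ for a unital $\U$ or $T_2^*(\B)$ for a Baer subplane $\B$.
\end{result}

\begin{result}{\rm\cite{DD,DF}}\label{reduction}
A proper semipartial geometry with $\a>1$ that is fully embedded in $\AG(m,q)$ is a linear representation, or else $m=4$, $q$ is even and the geometry is $\TQ(4,q)$.
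\end{result}

Together with Theorem \ref{main}, they give the answer to (C) for $\a>1$.

\begin{theorem}\label{classification}
A proper semipartial geometry with $\a>1$ that is fully embedded in $\AG(m,q)$ is one of the following:
\begin{itemize}
\item[(i)] $T_{m-1}^*(\B)$, where $m\geq3$, $q$ is a square and $\B$ is a Baer subgeometry of $\PG(m-1,q)$;
\item[(ii)] $T_2^*(\U)$, where $m=3$, $q$ is a square and $\U$ is a unital of $\PG(2,q)$;
\item[(iii)] $\TQ(4,q)$, where $m=4$ and $q>2$ is even.
\end{itemize}
\end{theorem}

Finally, we return to the question studied in \cite{CRV,DRV} of whether the automorphisms of a linear representation come from its ambient space. An automorphism is called {\em geometric} if it is induced by a collineation of $\PG(n+1,q)$. We need the planar case of the main theorem of \cite{CRV} and the Baer case of the index formula of \cite{DRV}.

\begin{result}{\rm\cite{CRV}}\label{planar}
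Let $q>2$, and let $\K$ be a point set of $\PG(2,q)$ that contains a frame and lies in no proper subplane. Suppose that $\K$ is neither the union of two lines nor such a union minus the common point. Then every automorphism of $T_2^*(\K)$ is geometric.
\end{result}

\begin{result}{\rm\cite{DRV}}\label{index}
Let $\B$ be a Baer subgeometry of $\PG(n,q)$, $n\geq2$. The geometric automorphisms of $T_n^*(\B)$ form a subgroup of index $\sqrt q(\sqrt q-1)/2$ in the full automorphism group.
\end{result}

\begin{corollary}
Let $T_n^*(\K)$ be a proper semipartial geometry with $\a>1$. It has a non-geometric automorphism if and only if $\K$ is a Baer subgeometry and $q>4$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and Result \ref{lowdim}, $\K$ is a Baer subgeometry or a unital. In the first case we apply Result \ref{index}, where the index equals $1$ only for $q=4$.

A unital has $q\sqrt q+1$ points, which is more than any proper subplane has. It contains a frame, and it meets every line in fewer than $q$ points. So Result \ref{planar} applies in the second case.
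\end{proof}

\end{document}
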